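\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\kk{\Bbbk}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\cA{\mathcal{A}}
\def\cU{\mathcal{U}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\def\ex{\mathbf{ex}}
\def\ot{\otimes}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\gr{\operatorname{gr}}
\def\GK{\operatorname{GKdim}}
\def\gldim{\operatorname{gldim}}
\def\injdim{\operatorname{injdim}}
\def\rank{\operatorname{rank}}

\begin{document}
\title{Calabi-Yau quantum cluster algebras of locally acyclic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum cluster algebras, with inverted frozen variables, whose seeds are locally acyclic in a combinatorial sense that includes all acyclic, Banff and sink-recurrent seeds. Over any field and for any value of the quantum parameter, these algebras are Noetherian, Auslander-Gorenstein and Cohen-Macaulay, and their rigid dualizing complexes are untwisted. We determine exactly when they are Calabi-Yau. In characteristic zero they always are. Away from roots of unity we also find their ideals and their Krull and injective dimensions.
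\end{abstract}

\maketitle

\section*{Introduction}

In \cite{m1}, G. Muller introduced locally acyclic cluster algebras. He proved that they are finitely generated and, in characteristic zero, regular whenever the exchange matrix has full rank. Benito, Muller, Rajchgot and Smith showed that their canonical modules are trivial \cite{bmrs}. This produces a large supply of smooth affine Calabi-Yau varieties, among them open positroid varieties and braid varieties \cite{ms,glss}. Full rank is also the condition under which a cluster algebra has a quantization in the sense of Berenstein and Zelevinsky \cite{bez}. One therefore expects these quantizations to be regular Noetherian algebras, and Calabi-Yau in the sense of Ginzburg \cite{g}.

Results of this kind are available for quantum cluster algebras that carry some further structure. For instance, quantum nilpotent algebras \cite{gy} are iterated Ore extensions, so they are twisted Calabi-Yau by a theorem of Liu, Wang and Wu \cite{lww}. For cluster structures as such, Berenstein and Zelevinsky found bases of standard monomials in the acyclic case, and Muller showed that the quantum cluster algebra of a Banff seed equals its upper cluster algebra \cite{m2}. To our knowledge, the quantum versions of the theorems on regularity and on the canonical module have remained open.

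We prove them for the class of \emph{strongly locally acyclic} seeds, which contains the acyclic, Banff, Louise and sink-recurrent seeds. We do not know whether it contains every seed that is locally acyclic in the sense of \cite{m1}. There are two obstacles to carrying over the commutative arguments. The Calabi-Yau property concerns bimodules, which can be localized at different charts on the two sides. Moreover, finite global dimension does not descend from a faithfully flat family of Ore localizations (Example \ref{bad}).

Section 1 contains the definitions, and a lemma on localization of bimodules that removes the first obstacle. In Section 2 we treat seeds without arrows between mutable vertices, which provide the charts. Their dualizing complexes are computed by degeneration to a quantum affine space.

Section 3 contains the main results. The quantum cluster algebra $\cA$ of a strongly locally acyclic seed with $m$ variables is Noetherian, Auslander-Gorenstein and Cohen-Macaulay (Theorem \ref{ag}), and its rigid dualizing complex is $\cA[m]$. It is Calabi-Yau if and only if certain columns of its exchange matrices stay independent over the base field (Theorem \ref{cy}). This condition does not involve the quantum parameter, and always holds in characteristic zero.

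In Section 4 we compare $\cA$ with its quantum tori, and obtain its ideals and its Krull and injective dimensions when the parameter is not a root of unity. The last section gives examples.

\section{Preliminaries}

We work over an arbitrary field $\kk$ and fix $v\in\kk^\times$, usually written $q^{1/2}$. Noetherian means left and right Noetherian. For an algebra $S$ we put $S^e=S\ot S^{op}$.

\subsection{Quantum cluster algebras}
Our reference is \cite{bez}. Let $e_1,\dots,e_m$ be the standard basis of $\ZZ^m$ and $\Lambda$ an integral skew-symmetric form on $\ZZ^m$. The \emph{quantum torus} $\cT$ has a basis $X^a$, $a\in\ZZ^m$, with
$$X^aX^b=v^{\Lambda(a,b)}X^{a+b}.$$
Put $x_i=X^{e_i}$, and let $\cF$ be the skew field of fractions of $\cT$. A \emph{seed} $\Sigma$ consists of these data, a set $\ex\subseteq\{1,\dots,m\}$ of \emph{mutable} vertices, and an integer matrix $\tilde B=(b_{ij})$ with columns $b_j\in\ZZ^m$, $j\in\ex$, such that
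\begin{equation}\label{comp}
\Lambda(b_j,e_i)=\delta_{ij}d_j,\qquad d_j>0.
\end{equation}
In particular the $b_j$ are independent over $\mathbb Q$. The other vertices are \emph{frozen}. We draw an arrow $i\to j$ between mutable vertices if $b_{ij}>0$. The seed is \emph{isolated} if there are no arrows.

Mutation at $j\in\ex$ replaces $x_j$ by
$$x_j'=X^{-e_j+[b_j]_+}+X^{-e_j+[-b_j]_+},$$
where $[\ ]_+$ is the positive part, and changes $\tilde B$ and $\Lambda$ by matrices invertible over $\ZZ$. It gives a new seed, with its own quantum torus in $\cF$. The \emph{quantum cluster algebra} $\cA(\Sigma)$ is generated by the variables of all seeds in the mutation class and by the inverses of the frozen variables. The \emph{upper} algebra $\cU(\Sigma)$ is the intersection of all their tori. The quantum Laurent phenomenon \cite[Cor. 5.2]{bez} states that $\cA(\Sigma)\subseteq\cU(\Sigma)$.

In \cite{bez} the parameter is an indeterminate, but any $v\in\kk^\times$ may be used. The monomials in a mutated cluster remain independent, because $x_j'$ is nonzero and homogeneous of degree $-1$ in $x_j$. The Laurent phenomenon follows by specialization, because the specialized Laurent polynomials satisfy the same exchange relations.

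For $S\subseteq\ex$, the \emph{freezing} $\Sigma[S]$ is obtained by declaring the vertices in $S$ frozen. We put $x_S=\prod_{i\in S}x_i$. Clearly $\cU(\Sigma)\subseteq\cU(\Sigma[S])$. Replacing $(\Lambda,\tilde B)$ by $(-\Lambda,-\tilde B)$ gives a seed $\Sigma^{op}$, and block sums of matrices define disjoint unions of seeds. We have
\begin{equation}\label{env}
\cA(\Sigma)^e=\cA(\Sigma\sqcup\Sigma^{op}).
\end{equation}

\subsection{Strongly locally acyclic seeds}
Call $Z\subseteq\ex$ \emph{balanced} if, for each $j\in Z$, there is an arrow from $Z$ to $j$ exactly when there is an arrow from $j$ to $Z$. A family of nonempty sets $S_1,\dots,S_s\subseteq\ex$ is \emph{covering} if every balanced set is disjoint from some $S_a$. The following definition is modelled on the Banff algorithm of \cite{m1}.

\begin{defn}\label{sla}
A seed is \emph{strongly locally acyclic} if it is isolated, or if it is mutation equivalent to a seed $\Sigma$ with a covering family $S_1,\dots,S_s$ such that all $\Sigma[S_a]$ are strongly locally acyclic.
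\end{defn}

This is a recursion on $|\ex|$. The class is closed under opposites and disjoint unions, since a covering family of $\Sigma$ is also one of $\Sigma^{op}$ and of $\Sigma\sqcup\Sigma'$.

\begin{rem}\label{banff}
An arrow inside a balanced set extends to a bi-infinite path. So if $i\to j$ lies on no such path, then $\{i\},\{j\}$ is a covering family. These are the covering pairs of \cite{m1}. Hence Banff seeds are strongly locally acyclic; they include the acyclic seeds and the Louise seeds of \cite{ms}. If $j$ is a sink with a nonempty set $N$ of neighbours, then $\{j\},N$ is a covering family. Hence the sink-recurrent seeds of \cite{glss} are strongly locally acyclic too.
\end{rem}

\subsection{Calabi-Yau algebras}
Let $S$ be Noetherian. The \emph{grade} of a module $M$ is $j(M)=\inf\{i\mid\Ext^i_S(M,S)\neq0\}$. The algebra $S$ is \emph{Auslander-Gorenstein} if it has finite injective dimension on both sides, and $j(N)\geq i$ for each finitely generated module $M$ and each submodule $N\subseteq\Ext^i_S(M,S)$. It is \emph{Auslander regular} if also $\gldim S<\infty$. It is \emph{Cohen-Macaulay} if $j(M)+\GK M=\GK S$ for all finitely generated $M\neq0$.

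We write
$$E^i(S)=\Ext^i_{S^e}(S,S^e),$$
which is an $S$-bimodule. The algebra $S$ is \emph{Calabi-Yau (CY) of dimension $d$} if it has a finite resolution by finitely generated projective bimodules and
\begin{equation}\label{ext}
E^i(S)=0\ \text{ for } i\neq d,\qquad E^d(S)\cong S\ \text{ as bimodules}.
\end{equation}
A Noetherian algebra of finite injective dimension satisfying (\ref{ext}) has the rigid dualizing complex $S[d]$ (\cite[Prop. 8.4]{vdb}, \cite[Prop. 4.3]{bz}).

\begin{lem}\label{torus}
A quantum torus $\cT$ of rank $m$ satisfies (\ref{ext}) with $d=m$. The component $\ell(\cT)$ of degree $0\in\ZZ^m$ in $E^m(\cT)$ is a line, spanned by a central free generator.
\end{lem}
\begin{proof}
The elements $x_i\ot x_i^{-1}$ generate a commutative Laurent polynomial algebra $C\subseteq\cT^e$, concentrated in degree $0$. The algebra $\cT^e$ is free over $C$, and $\cT=\cT^e\ot_C\kk$, where the generators of $C$ act on $\kk$ by $1$. Thus $E^i(\cT)=\Ext^i_C(\kk,C)\ot_C\cT^e$. This vanishes for $i\neq m$ and equals $\kk\ot_C\cT^e$ for $i=m$.
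\end{proof}

\begin{lem}\label{rees}
Suppose that $S^e$ is Noetherian and $S$ satisfies (\ref{ext}). Let $w_1,\dots,w_r$ be a central regular sequence in $S$, and $\bar S=S/(w_1,\dots,w_r)$. Then $E^i(\bar S)=0$ for $i\neq d-r$, and
$$E^{d-r}(\bar S)\cong E^d(S)\big/\textstyle\sum w_iE^d(S).$$
This isomorphism commutes with Ore localization, and respects any grading in which the $w_i$ have degree $0$.
\end{lem}
\begin{proof}
The $w_i\ot1$ and $1\ot w_i$ form a central regular sequence in $S^e$ with quotient $\bar S^e$. By the Rees lemma, $E^i(\bar S)\cong\Ext^{i+2r}_{S^e}(\bar S,S^e)$. Resolve $\bar S$ by the Koszul complex of $S$ on the $w_i$. We find that $\Ext^*_{S^e}(\bar S,S^e)$ is $E^d(S)/\sum w_iE^d(S)$, placed in degree $d+r$. Both isomorphisms come from Koszul complexes on the $w_i$, which gives the last assertion.
\end{proof}

\subsection{Localization}
Let $c$ be a nonzero element of a domain $S$, and let $L_c,R_c$ be left and right multiplication by $c$. We call $c$ \emph{ad-algebraic} if each element of $S$ is killed by a product of operators $L_c-\lambda R_c$ with $\lambda\in\kk^\times$. If $S$ is a subalgebra of a polynomial ring over a quantum torus, then every monomial of the torus that lies in $S$ is ad-algebraic. For related results on localizing dualizing complexes, see \cite{yez}.

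\begin{lem}\label{loc}
Let $c\in S$ be ad-algebraic.
\begin{enumerate}
\item[(a)] The powers of $c$ form a left and right Ore set. Write $S_c=S[c^{-1}]$.
\item[(b)] $\GK_{S_c}(S_c\ot_SM)\leq\GK_SM$ for every $S$-module $M$.
\item[(c)] If $S^e$ is a Noetherian domain, then the natural map $S_c\ot_SE^i(S)\to E^i(S_c)$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If a product of $s$ such operators kills $a$, then $c^sa\in Sc$ and $ac^s\in cS$.

(b) Conjugation by $c$ is locally finite on $S_c$. Let $V\subseteq S_c$ be a finite dimensional stable subspace containing $1$, and choose $N$ with $W=c^NV\subseteq S$. For a finite dimensional $M_0\subseteq M$ we have $V^nc^{-s}M_0=c^{-s-Nn}W^nM_0$ in $S_c\ot_SM$. This gives the inequality.

(c) Put $l=c\ot1$ and $r=1\ot c$. Let $T\subseteq\kk[l,r]$ be the multiplicative set generated by $\kk^\times$ and all $l-\lambda r$, $\lambda\in\kk^\times$. We claim that $T$ is an Ore set of $S^e$. Let $l,r$ act on $S^e$ by left multiplication, and let $l',r'$ be the right multiplications. A given $\xi\in S^e$ is killed by products $\prod_i(l'-\lambda_il)$ and $\prod_j(r'-\mu_jr)$ with nonzero $\lambda_i,\mu_j$. It is then killed by the product of all the ideals $(l'-\lambda_il,\,r'-\mu_jr)$ of $\kk[l,r,l',r']$. For $t\in T$ we obtain
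$$\prod_{i,j}\big(t(\lambda_il,\mu_jr)-t(l',r')\big)\xi=0.$$
So $\tilde t\xi\in S^et$, where $\tilde t=\prod t(\lambda_il,\mu_jr)\in T$. The other Ore condition is symmetric.

The $S^e$-module $S$ is $T$-torsion. As $S^e$ is Noetherian, flat base change shows that $E=E^i(S)$ is $T$-torsion as well. Hence every element of $S_c\ot_SE$ is killed by a polynomial in $L_c^{-1}R_c$ with nonzero constant term, and $R_c$ acts bijectively on $S_c\ot_SE$. Therefore
$$S_c\ot_SE=S_c\ot_SE\ot_SS_c=E^i(S_c),$$
again by flat base change.
\end{proof}

\section{Calabi-Yau quantum cluster algebras of isolated type}

In this section $\Sigma$ is an isolated seed and $R=\cA(\Sigma)$. Write $I=\ex$ and $r=|I|$. Let $J$ be the set of frozen vertices and $D$ the quantum torus on the frozen variables. For $i\in I$ put
$$z_i=X^{b_i}\in D,\qquad y_i=X^{-e_i}+X^{b_i-e_i},$$
and for $i\in J$ put $y_i=x_i^{-1}$. For $i\in I$, the elements $x_i'$ and $y_i$ differ by a unit of $D$. Mutation at one vertex does not change the other columns of $\tilde B$. So $R$ is generated by the $x_i$ and $y_i$, and its cluster tori are
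$$\cT_K=D\langle\, x_i^{\pm1}\ (i\in I\setminus K),\ y_i^{\pm1}\ (i\in K)\,\rangle,\qquad K\subseteq I.$$
By (\ref{comp}), generators with different indices commute up to powers of $v$, and the $z_i$ are central in $D$. For $i\in I$ we have
\begin{equation}\label{gwa}
x_iy_i=1+v^{-d_i}z_i,\qquad y_ix_i=1+v^{d_i}z_i,\qquad z_ix_i=v^{2d_i}x_iz_i.
\end{equation}
For $a\in\ZZ^m$, let $w_a$ be the ordered product whose $i$-th factor is $x_i^{a_i}$ if $a_i\geq0$ and $y_i^{-a_i}$ if $a_i<0$. The relations show that $R$ is $\ZZ^I$-graded with components $Dw_a$, $a\in\ZZ^I$. Thus the $w_a$, $a\in\ZZ^m$, form a basis of $R$.

\begin{lem}\label{iso}
We have $R=\cU(\Sigma)$. The algebra $R$ is Noetherian, Auslander-Gorenstein and Cohen-Macaulay, with $\GK R=m$ and $\injdim R\leq m$.
\end{lem}
\begin{proof}
All the $\cT_K$ are graded subalgebras of $\bigoplus_{a\in\ZZ^I}\operatorname{Frac}(D)X^a$. For $K=\{i\mid a_i<0\}$, the component of degree $a$ of $\cT_K$ is $Dw_a$. So $\bigcap_K\cT_K=R$.

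Give $x_i,y_i$ degree $1$ for $i\in J$ and degree $N$ for $i\in I$, where $N\geq\sum_l|b_{li}|$ for all $i\in I$. Filter $R$ by the degrees of the $w_a$. By (\ref{gwa}) this is an algebra filtration, and $\gr R$ is the quotient of a quantum affine space in the $2m$ variables $x_i,y_i$ by the central regular sequence $x_1y_1,\dots,x_my_m$. So $\gr R$ is a connected graded Noetherian algebra generated by normal elements, of injective and GK dimension $m$. Such an algebra is Auslander-Gorenstein and Cohen-Macaulay \cite[Thm. 0.2]{z}. These properties, and the bound on the injective dimension, pass from $\gr R$ to $R$ (see \cite[Lemma 4.4]{sz}).
\end{proof}

By (\ref{env}), $R^e$ is Noetherian too. To compute $E^*(R)$ we use a degeneration to a quantum affine space, as in \cite{vdb} and \cite[Sec. 3]{yz}. We need to identify a generator, and not only the isomorphism class of the bimodule. For this purpose we first make the relations (\ref{gwa}) homogeneous for $\ZZ^m$.

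\begin{prop}\label{vol}
We have $E^i(R)=0$ for $i\neq m$. The bimodule $E^m(R)$ has a central free generator whose image in $E^m(\cT_K)$ spans $\ell(\cT_K)$ for every $K\subseteq I$.
\end{prop}
\begin{proof}
Adjoin to $\cT$ central variables $\omega_i$, $i\in I$, of degree $b_i\in\ZZ^m$. Let $P\subseteq\cT[\omega]$ be generated by $D$ and the elements
$$x_i,\qquad Y_i=\omega_iX^{-e_i}+X^{b_i-e_i},\qquad i\in I.$$
Then $P$ is $\ZZ^m$-graded, with $\deg Y_i=b_i-e_i$. Generators with different indices commute up to scalars, and
\begin{equation}\label{prel}
x_iY_i=\omega_i+v^{-d_i}z_i,\qquad Y_ix_i=\omega_i+v^{d_i}z_i.
\end{equation}
So the ordered monomials in the $x_i$ and $Y_i$ span $P$ over $D$. Their terms of highest degree in $\omega$ show that they are a basis. Filter $P$ by the degree in the $x_i,Y_i$. Then $\gr P$ is a quantum affine space in $m+r$ variables, with the frozen ones inverted. In particular $P^e$ is Noetherian and $\gldim P<\infty$. The central elements $\omega_i-1$ have symbols $x_iY_i$, so they form a regular sequence. The quotient by them is spanned by the $w_a$ and maps onto $R$. Hence
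$$R=P/(\omega_i-1\mid i\in I).$$

The Koszul bimodule complex of a quantum affine space in $N$ variables shows that only its $E^N$ is nonzero, and that $E^N$ is a free left module on one generator, whose degree is minus the sum of the degrees of the variables \cite[Thm. 9.2]{vdb}. We invert the frozen variables by Lemma \ref{loc}, and multiply the generator by their product. Thus $E^*(\gr P)$ is concentrated in cohomological degree $m+r$, and is free on a generator of degree
$$\gamma=-\sum_{i\in I}(\deg x_i+\deg Y_i)=-\sum_{i\in I}b_i.$$
Take a resolution of $P$ by finitely generated, $\ZZ^m$-graded, filtered free $P^e$-modules whose associated graded complex resolves $\gr P$. The filtration on each term of the dual complex is exhaustive and bounded below. Its spectral sequence degenerates, so $\gr E^*(P)\cong E^*(\gr P)$. Hence only $E^{m+r}(P)$ is nonzero, and it has a free left generator $e_P$ of degree $\gamma$.

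Fix $K\subseteq I$, and put $c=\prod_{i\in I\setminus K}x_i\prod_{i\in K}Y_i$. The algebra $D$, the factors of $c$ and their inverses generate a quantum torus $\tilde\cT_K$. The degrees of its variables form a basis of $\ZZ^m$. Comparing highest terms in $\omega$, we see that the $\omega_i$ are algebraically independent over it. By (\ref{prel}),
$$P_c=\tilde\cT_K\ot\kk[\omega].$$
By Lemma \ref{torus} and the K\"unneth formula, $E^{m+r}(P_c)$ has a central free generator $e\ot g$. Here $e$ spans $\ell(\tilde\cT_K)$ and $g$ is the Koszul generator of $E^r(\kk[\omega])$. Its degree is again $\gamma$. By Lemma \ref{loc}(c), $e_P$ and $e\ot g$ differ by a unit of $P_c$ of degree $0$, that is, by a scalar. In particular $e_P$ is central.

Now Lemma \ref{rees} shows that $E^i(R)=0$ for $i\neq m$, and that the class of $e_P$ is a central free generator of $E^m(R)$. Its image in $E^m(\cT_K)$ is a nonzero multiple of the class of $e\ot g$. Regrade $P_c$ by giving the $\omega_i$ degree $0$. The last part of Lemma \ref{rees} then shows that this class lies in $\ell(\cT_K)$.
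\end{proof}

For $r=1$, the next result is closely related to Bavula's theorems on generalized Weyl algebras \cite{ba}.

\begin{prop}\label{reg}
If the $b_i$, $i\in I$, are linearly independent in $\kk^m$, then $\gldim R<\infty$. The converse holds if $\kk$ is algebraically closed.
\end{prop}
\begin{proof}
Let $C=\kk[\ZZ^m]$, with basis $t^a$. The automorphism $p\ot f\mapsto p\ot t^{\deg p}f$ of $P\ot C$ sends $\omega_i-t^{b_i}$ to $t^{b_i}(\omega_i-1)$. So
$$R\ot C\cong(P\ot C)/(\omega_i-t^{b_i}\mid i\in I).$$
If the $b_i$ are independent in $\kk^m$, complete them to a basis of $\kk^m$ by standard basis vectors. These $m$ vectors span a lattice $L\subseteq\ZZ^m$ whose index is nonzero in $\kk$. So $C$ is free and separable over $C'=\kk[L]$. The algebra $P'=(P\ot C')/(\omega_i-t^{b_i})$ is a Laurent polynomial ring over $P[\omega^{-1}]$, and has finite global dimension. Each module $M$ over $R\ot C\cong P'\ot_{C'}C$ is a direct summand of $M\ot_{C'}C$. Hence $R\ot C$, and with it $R$, has finite global dimension.

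Conversely, assume that $\gldim R<\infty$. We first show that
$$\bar D=D/(1+v^{d_i}z_i\mid i\in I)$$
has finite global dimension. By (\ref{gwa}),
$$M=R\big/\textstyle\sum_{i\in I}Rx_i=\bigoplus_{a\in\NN^I}w_{-a}\bar D,\qquad M'=R\big/\sum_{i\in I}y_iR=\bigoplus_{a\in\NN^I}\bar Dw_a.$$
These are bimodules, free over $\bar D$ on the side shown. Let $Q$ be the quantum affine space generated by the $y_i$, $i\in I$. In each $\ZZ^I$-degree, the Koszul complex computing $\Tor^Q_*(\kk,R)$ is isomorphic to the ordinary Koszul complex of $D$ on $r$ elements, the $i$-th of which is $1$ or of the form $1+\lambda z_i$. Since $D$ is free over $\kk[z_i^{\pm1}\mid i\in I]$, it is exact in positive degrees. So $\Tor^R_*(M',-)=\Tor^Q_*(\kk,-)$. For a $\bar D$-module $N$, the module $M\ot_{\bar D}N$ is free over $Q$, with $\kk\ot_QM\ot_{\bar D}N=N$. Apply $M'\ot_R-$ to a finite graded projective resolution of it, and take degree $0$. The result is a finite projective resolution of $N$ over $\bar D$.

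Suppose now that $\kk$ is algebraically closed and the $b_i$ are dependent in $\kk^m$. Then $\kk$ has characteristic $p>0$, and some $u\in\ZZ^J$ has order $p$ in $G=\ZZ^J/\sum\ZZ b_i$. By (\ref{comp}), $X^u$ is central in $D$. The algebra $\bar D$ is a twisted group algebra of $G$, so it is free over its central subalgebra $\kk[X^u]\cong\kk[\epsilon]/(\epsilon^p)$. Then $\bar D/\epsilon\bar D$ has infinite projective dimension, a contradiction.
\end{proof}

\section{Calabi-Yau quantum cluster algebras of locally acyclic type}

From now on $\Sigma$ is strongly locally acyclic, $\cA=\cA(\Sigma)$ and $\cU=\cU(\Sigma)$. Let $\Sigma'$ be a seed in the mutation class such that $\Sigma'[S]$ is isolated. Lemma \ref{iso} and the Laurent phenomenon give
\begin{equation}\label{chart}
\cA[x_S^{-1}]=\cU[x_S^{-1}]=\cA(\Sigma'[S]),
\end{equation}
where $x_S$ is formed in $\Sigma'$. We call such an algebra a \emph{chart} of $\cA$. The next two statements adapt the covering arguments of \cite{m1,m2} to modules.

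\begin{lem}\label{bal}
Let $S_1,\dots,S_s$ be a covering family of a seed. Let $A\subseteq\cT$ be a subalgebra containing all $x_i$, all $x_j'$ and the inverses of the frozen variables. Then no nonzero left or right $A$-module is $x_{S_a}$-torsion for all $a$.
\end{lem}
\begin{proof}
We treat left modules. Choose a nonzero element $u$ for which $Z=\{i\in\ex\mid x_iu=0\}$ is maximal. If $i\notin Z$, then $x_iu$ is nonzero and is killed by the variables in $Z$, hence by no others. It follows that a monomial kills $u$ if and only if it involves a variable in $Z$. For $j\in Z$ we have
$$0=x_j'x_ju=\lambda X^{[b_j]_+}u+\mu X^{[-b_j]_+}u$$
with $\lambda,\mu\in\kk^\times$. So one of the two monomials kills $u$ exactly when the other does, and $Z$ is balanced. If $S_a$ is disjoint from $Z$, then no power of $x_{S_a}$ kills $u$.
\end{proof}

\begin{prop}\label{atlas}
The algebra $\cA$ is finitely generated and equals $\cU$. It has finitely many charts $R_\alpha=\cA[c_\alpha^{-1}]$ such that every nonzero left or right $\cA$-module has a nonzero localization at some $c_\alpha$.
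\end{prop}
\begin{proof}
The recursion in Definition \ref{sla} gives a finite tree of seeds, whose leaves define charts $R_\alpha=\cA[c_\alpha^{-1}]$. Let $A_0$ be generated by the variables of these seeds and of their one-step mutations, and by the inverses of the frozen variables of $\Sigma$.

We claim that if $A_0\subseteq A\subseteq\cU$, then every $A$-module $M\neq0$ has a nonzero localization at some $c_\alpha$. This is trivial for an isolated seed. Otherwise we may assume that $\Sigma$ carries the covering family. By Lemma \ref{bal}, some $M[x_{S_a}^{-1}]$ is nonzero. The algebra $A[x_{S_a}^{-1}]$ satisfies the hypothesis of the claim for $\Sigma[S_a]$, so the claim follows by induction.

We have $A_0[c_\alpha^{-1}]=R_\alpha=\cU[c_\alpha^{-1}]$ for all $\alpha$. Applying the claim to the $A_0$-module $\cU/A_0$ gives $A_0=\cA=\cU$.
\end{proof}

\begin{thm}\label{ag}
The algebra $\cA$ is a Noetherian, Auslander-Gorenstein and Cohen-Macaulay domain, with $\GK\cA=m$ and $\injdim\cA\leq m$.
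\end{thm}
\begin{proof}
Write $M_\alpha$ for the localization of a module $M$ at $c_\alpha$. An ascending chain of one-sided ideals stabilizes in every $R_\alpha$, and hence in $\cA$ by Proposition \ref{atlas}. So $\cA$ is Noetherian. For a finitely generated left or right module $M$ we now have
$$\Ext^i_\cA(M,\cA)_\alpha\cong\Ext^i_{R_\alpha}(M_\alpha,R_\alpha).$$
By Proposition \ref{atlas} and Lemma \ref{iso}, it follows that $\injdim\cA\leq m$ and $j(M)=\min_\alpha j(M_\alpha)$. If $N\subseteq\Ext^i_\cA(M,\cA)$, then $j(N_\alpha)\geq i$ for all $\alpha$, so $j(N)\geq i$.

Finally, $M$ embeds in $\bigoplus_\alpha M_\alpha$. With Lemma \ref{loc}(b), this gives for $M\neq0$
$$\GK M=\max_\alpha\GK M_\alpha=\max_\alpha\,(m-j(M_\alpha))=m-j(M).\qedhere$$
\end{proof}

For the global dimension Proposition \ref{atlas} is not enough. We use the fact that the elements $x_{S_a}$ of one covering family commute up to scalars.

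\begin{lem}\label{cech}
If all charts of $\cA$ have finite global dimension, then so has $\cA$.
\end{lem}
\begin{proof}
We use induction on $|\ex|$, and may assume that $\Sigma$ has a covering family as in Definition \ref{sla}. For $F\subseteq\{1,\dots,s\}$, let $\cA_F\subseteq\cT$ be the localization of $\cA$ at $\prod_{a\in F}x_{S_a}$. The algebra $\cA_{\{a\}}$ lies between $\cA(\Sigma[S_a])$ and $\cU(\Sigma[S_a])$, so it equals both by Proposition \ref{atlas}. Its charts are charts of $\cA$. By induction, all $\cA_{\{a\}}$ have global dimension at most some integer $g$.

Consider the \v Cech complex of bimodules
$$0\to\cA\to\bigoplus_{|F|=1}\cA_F\to\bigoplus_{|F|=2}\cA_F\to\cdots\to\cA_{\{1,\dots,s\}}\to0.$$
We have $\cA_{\{a\}}\ot_\cA\cA_F=\cA_{F\cup\{a\}}$. So the complex becomes contractible after localization on the left at any $x_{S_a}$, and it is exact by Lemma \ref{bal}. It is bounded with flat terms, so it remains exact after tensoring with a module $M$. For $F\neq\emptyset$, the module $\cA_F\ot_\cA M$ is a module over some $\cA_{\{a\}}$, and has flat dimension at most $g$ over $\cA$. Working from the right end of the complex, we see that $M$ has flat dimension at most $g$. As $\cA$ is Noetherian, $\gldim\cA\leq g$.
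\end{proof}

\begin{thm}\label{cy}
Let $\cA$ be the quantum cluster algebra of a strongly locally acyclic seed with $m$ variables.
\begin{enumerate}
\item[(a)] We have $E^i(\cA)=0$ for $i\neq m$, and $E^m(\cA)\cong\cA$ as bimodules. The rigid dualizing complex of $\cA$ is $\cA[m]$.
\item[(b)] The algebra $\cA$ is CY if and only if the following condition holds:
\begin{itemize}
\item[$(*)$] for every seed in the mutation class, and every set $I$ of mutable vertices with no arrows between them, the columns $b_i$, $i\in I$, are linearly independent in $\kk^m$.
\end{itemize}
In this case $\cA$ is Auslander regular.
\end{enumerate}
\end{thm}
\begin{proof}
(a) By (\ref{env}) and Theorem \ref{ag}, $\cA^e$ is a Noetherian domain. So Lemma \ref{loc}(c) gives $R\ot_\cA E^i(\cA)=E^i(R)$ for every chart $R$, and in particular for every cluster torus. By Propositions \ref{vol} and \ref{atlas}, $E^i(\cA)=0$ for $i\neq m$, and $E=E^m(\cA)$ is a torsion-free left module. We may therefore regard $E$ and all the $E^m(R)$ as $\cA$-subbimodules of $\cF\ot_\cA E$. The localization maps between them become inclusions.

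Each cluster torus $\cT'$ thus determines a line $\ell(\cT')\subseteq\cF\ot_\cA E$. Suppose that two seeds differ by mutation at $j$. Freezing $\ex\setminus\{j\}$ gives a chart whose two tori are those of the given seeds. By Proposition \ref{vol}, their lines coincide. So all seeds in the mutation class determine the same line $\kk e$.

Proposition \ref{vol} also gives $R_\alpha\ot_\cA E=R_\alpha e$ for every $\alpha$. Hence the left modules $(E+\cA e)/E$ and $(E+\cA e)/\cA e$ vanish on all $R_\alpha$. By Proposition \ref{atlas}, $E=\cA e$. Since $e$ is a central free generator of $E^m(\cT)$, the map $a\mapsto ae$ is a bimodule isomorphism $\cA\to E$. The last assertion follows because $\injdim\cA<\infty$.

(b) If $(*)$ holds for $\Sigma$, it holds for $\Sigma\sqcup\Sigma^{op}$. By Proposition \ref{reg} and Lemma \ref{cech}, both $\cA$ and $\cA^e$ have finite global dimension. As $\cA^e$ is Noetherian, $\cA$ has a finite resolution by finitely generated projective bimodules. So $\cA$ is CY by (a), and Auslander regular by Theorem \ref{ag}.

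Conversely, let $\cA$ be CY and let $\bar\kk$ be an algebraic closure of $\kk$. Then $\cA\ot\bar\kk$ has finite global dimension. So has its localization $R\ot\bar\kk$, where $R$ is the chart obtained by freezing $\ex\setminus I$. Now Proposition \ref{reg} gives $(*)$.
\end{proof}

Mutation preserves the rank of $\tilde B$ over $\kk$, and $(*)$ involves neither $v$ nor $\Lambda$. Together with Van den Bergh's duality theorem \cite{vdb2}, this yields the following.

\begin{cor}\label{zero}
The algebra $\cA$ is CY if and only if the commutative cluster algebra obtained for $v=1$ is smooth over $\kk$. This is the case if $\tilde B$ has rank $|\ex|$ over $\kk$, and in particular if $\kk$ has characteristic zero. Then, for every bimodule $M$,
$$\operatorname{HH}^i(\cA,M)\cong\operatorname{HH}_{m-i}(\cA,M).$$
\end{cor}

\section{Relation between a quantum cluster algebra and its quantum tori}

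A commutative cluster variety need not be covered by its cluster tori. The situation is different when $v$ is not a root of unity.

\begin{lem}\label{tori}
If $v$ is not a root of unity, there are finitely many cluster tori such that every nonzero left or right $\cA$-module has a nonzero localization to one of them.
\end{lem}
\begin{proof}
By Proposition \ref{atlas} we may assume that the seed is isolated. For $i\in\ex$, the relations (\ref{gwa}) give
$$y_i^sx_i^s=\prod_{t=1}^s(1+v^{(2t-1)d_i}z_i),\qquad x_i^sy_i^s=\prod_{t=1}^s(1+v^{-(2t-1)d_i}z_i).$$
These polynomials in $z_i$ are coprime. So a nonzero module has a nonzero localization at $x_i$ or at $y_i$. Both localized algebras are charts with one mutable vertex fewer, and we conclude by induction.
\end{proof}

Part (b) below has a Poisson counterpart in \cite{mnty}.

\begin{thm}\label{gen}
Assume that $v$ is not a root of unity.
\begin{enumerate}
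\item[(a)] The injective dimension and the Krull dimension of $\cA$ equal $m-\frac12\rank\Lambda$. So does the global dimension if $(*)$ holds.
\item[(b)] The centre $Z$ of $\cA$ is the Laurent polynomial algebra spanned by the $X^a$, $a\in\ker\Lambda$. Extension is a bijection from the ideals of $Z$ to the ideals of $\cA$. In particular $\cA$ is catenary, and it is simple if and only if $\Lambda$ is nondegenerate.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The Krull and global dimensions of a quantum torus both equal the largest rank of a sublattice whose monomials commute \cite{br,mp}. For every cluster torus this number is $m-\frac12\rank\Lambda$, and it is then also the injective dimension. Neither dimension increases under localization. The reverse inequalities follow from Lemma \ref{tori}: the modules $\Ext^i_\cA(M,\cA)$ vanish if they vanish on the tori, and the lattice of left ideals of $\cA$ embeds in the product of those of finitely many tori. A finite global dimension equals the injective dimension.

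(b) The centre of $\cT$ is spanned by the $X^a$ with $a\in\ker\Lambda$. By (\ref{comp}), these are monomials in the frozen variables. So $\cA$ and all its cluster tori have the same centre $Z$. Every ideal of a quantum torus is generated by its intersection with the centre \cite[Prop. 1.4]{gl}.

Let $c$ be a monomial in the variables of some seed. We claim that $\cA c\cA=\cA$. By Lemma \ref{tori}, it is enough to show that $c$ generates the unit ideal of each cluster torus, say of $\cT$. Grade $\cT$ by $G=\ZZ^m/\sum_j\ZZ b_j$. All cluster variables are homogeneous \cite{gla}, so $\cT c\cT\cap Z$ is a nonzero graded ideal of $Z$. By (\ref{comp}), the map $\ker\Lambda\to G$ is injective. Hence this ideal contains a monomial, which proves the claim.

Now let $\mathfrak a$ be an ideal of $\cA$ and $\cT'$ a cluster torus. As $\cA$ is Noetherian, $\cT'\mathfrak a$ is an ideal of $\cT'$. If $f\in\cT'\mathfrak a\cap Z$, then $cf\in\mathfrak a$ for some monomial $c$, and so $f\in\cA c\cA f\subseteq\mathfrak a$. Thus $\cT'\mathfrak a=\cT'(\mathfrak a\cap Z)$, and Lemma \ref{tori} gives $\mathfrak a=\cA(\mathfrak a\cap Z)$. Conversely, $\cA\mathfrak b\cap Z=\mathfrak b$ for every ideal $\mathfrak b$ of $Z$, because $\cT$ is free over $Z$. The bijection preserves products, hence prime ideals.
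\end{proof}

\section{Examples of Calabi-Yau quantum cluster algebras}

\begin{eg}
The seeds of open positroid varieties are Louise \cite{ms}, and those of open Richardson varieties and braid varieties of type $A$ are sink-recurrent \cite{glss}. By Remark \ref{banff} and Corollary \ref{zero}, in characteristic zero every quantization of these cluster algebras is Noetherian, Auslander regular, Cohen-Macaulay and CY. This holds for each compatible form $\Lambda$ and each value of $v$. The same is true for all acyclic seeds, and so for all quantum cluster algebras of finite type.
\end{eg}

\begin{eg}
Let $m=2$, $\ex=\{1,2\}$, $b_1=-e_2$, $b_2=e_1$ and $\Lambda(e_1,e_2)=1$. This seed has type $A_2$. Its algebra is CY of dimension $2$ over every field. If $v$ is not a root of unity, it is a simple hereditary Noetherian domain by Theorem \ref{gen}.
\end{eg}

\begin{eg}\label{bad}
Let $\kk$ be algebraically closed of characteristic $p>0$. Take $m=2$, $\ex=\{1\}$, $b_1=pe_2$ and $\Lambda(e_2,e_1)=1$. Then $\cA$ is generated by $x$, $y$ and $f^{\pm1}$, subject to
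$$fx=v^2xf,\qquad fy=v^{-2}yf,\qquad xy=(1+v^{-1}f)^p,\qquad yx=(1+vf)^p.$$
Its rigid dualizing complex is $\cA[2]$, but its global dimension is infinite by Proposition \ref{reg}. If $v$ is not a root of unity, then $\cA[x^{-1}]\times\cA[y^{-1}]$ is nevertheless faithfully flat over $\cA$, and both factors have global dimension $1$. So the proof of Lemma \ref{cech} does need the localizing elements to commute up to scalars.
\end{eg}

\end{document}
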